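\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\D}{{\cal D}}
\newcommand{\K}{{\cal C}}
\newcommand{\diver}{{\rm div}}
\newcommand{\supp}{{\rm supp}\,}

\title{On quantum confinement for generic almost-Riemannian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Laplace--Beltrami operator of a generic complete almost-Riemannian manifold, of any dimension, is essentially self-adjoint off the singular set. This establishes the conjecture of Boscain and Laurent for generic almost-Riemannian structures. The singular set may have tangency points and, from dimension four on, it need not be a manifold. We also show that the corresponding generic statement for Popp's sub-Laplacian is false.

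\noindent{\bf AMS Subject Classification: 47B25 (53C17, 35J70, 26D10)}\newline
{\bf Keywords: essential self-adjointness, Hardy inequality, almost-Riemannian geometry}
\end{abstract}

\section{Introduction}

The simplest almost-Riemannian manifold is the Grushin plane, with metric $dx^2+x^{-2}dy^2$ and volume $d\mu=|x|^{-1}dx\,dy$. Its geodesics cross the line $x=0$ in finite time. Nevertheless the Hardy inequality
\[
\int|\nabla v|^2d\mu\geq\int\frac{v^2}{x^2}\,d\mu\,,\qquad v\in C_c^\infty(\{x\neq0\}),
\]
is just strong enough to make the Laplace--Beltrami operator essentially self-adjoint on $C_c^\infty(\{x\neq0\})$. A quantum particle is thus confined to one side of the line, although no boundary condition is imposed.

A general almost-Riemannian structure is given locally by $n$ vector fields on an $n$-dimensional manifold, which are declared orthonormal but become dependent on a singular set $Z$; see \cite{ABS}. Boscain and Laurent \cite{BL} proved essential self-adjointness on compact orientable surfaces without tangency points, that is, points where all the fields are tangent to $Z$. They conjectured that the phenomenon is general. Prandi, Rizzi and Seri \cite{PRS} proved it in any dimension for {\em regular} structures with compact singular set. Regularity means that $Z$ is a smooth hypersurface without tangency points, and that the determinant of the fields is locally, up to sign, a power of a defining function of $Z$. They left the non-regular case open. Their theorem was extended to sub-Laplacians in \cite{FPR}, again for smooth $Z$ without tangency points. On generic compact surfaces, Beschastnyi \cite{Be} found the closure of the operator after a positive inverse square potential has been added.

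Regular structures are not dense. Tangency points survive perturbation already on surfaces. When $n\geq4$ so do points where the rank drops by two, and near these $Z$ is modelled on the cone of singular $2\times2$ matrices. When $n\geq r^2$ one meets in the same way the variety of singular $r\times r$ matrices. The criteria of \cite{PRS,FPR}, which need a smooth distance function from $Z$, do not apply at any of these points.

In this paper we prove the conjecture for generic almost-Riemannian structures in every dimension. Our main concern is the case $n\geq4$, where $Z$ itself is singular.

We start from the method used by Barbatis and Tertikas \cite{BT} for Rellich inequalities, which has its roots in \cite{DH}. One tests $\Delta u$ against $\phi u$, where $\phi$ is a suitable function of the distance $d$, and combines the result with a weighted Hardy inequality obtained from a vector field. No second derivative of $d$ other than $\Delta d$ enters. We replace the distance by the determinant of the fields. The resulting estimate (Lemma \ref{lem:mult}) is insensitive to the singularities of $Z$. We then use a different argument according as the rank drops by one, by two, or by more.

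Three further ideas are borrowed. The passage from a Hardy inequality to self-adjointness in Lemma \ref{lem:two} is an Agmon-type argument, as in \cite{NN,PRS}. Lemma \ref{lem:one} uses a one-sided form of Friedrichs' commutator method \cite{F}, with a gain from inward translations in the spirit of \cite{S}. The exponent in Lemma \ref{lem:vol} is the familiar threshold of codimension four for removable sets, cf.\ \cite{M}.

\bigskip
\noindent{\bf\large Statement of results}
\medskip

Let $M$ be a connected smooth manifold of dimension $n\geq2$, without boundary, and let $E$ be a Euclidean vector bundle of rank $n$ over $M$. An almost-Riemannian structure is a smooth bundle map $f:E\to TM$, invertible on a dense set, which sends local orthonormal frames of $E$ to bracket generating families $X_1,\ldots,X_n$. It is {\em complete} if its Carnot--Carath\'eodory distance is complete. This is automatic when $M$ is compact.

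We set $\D_p=f(E_p)$ and call $n-\dim\D_p$ the {\em corank} of $p$. The singular set $Z$ consists of the points of positive corank. On $\Omega=M\setminus Z$ the $X_j$ are orthonormal for a Riemannian metric, whose volume, gradient and Laplacian we denote by $\mu$, $\nabla$ and $\Delta$. Thus $|\nabla v|^2=\sum_j(X_jv)^2$. Functions are real-valued, which is no restriction.

Let $p$ have corank $r\geq1$ and let $\Phi$ be the matrix of the components of the $X_j$ in a chart at $p$. After a permutation of rows and columns, its upper left block $\Phi_{11}$ of size $n-r$ is invertible near $p$. The $r\times r$ matrix
\[
A=\Phi_{22}-\Phi_{21}\Phi_{11}^{-1}\Phi_{12}
\]
vanishes at $p$ and has the same corank as $\Phi$. Since $\det\Phi=\det\Phi_{11}\det A$, we have near $p$
\begin{equation}
d\mu=\frac{d\omega}{|\xi|}\,,\qquad \xi=\det A,
\label{mu}
\end{equation}
where $\omega$ is a smooth positive measure. We make two assumptions.

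\begin{description}
\item[(G1)] At each $p\in Z$ the differential $dA_p:T_pM\to\R^{r\times r}$ is onto.
\item[(G2)] At each $p$ of corank two the quadratic form $Q_p(v)=\det(dA_p(v))$, $v\in\D_p$, takes both signs, or else $n=4$ and $Q_p$ is definite.
\end{description}
They do not depend on the choices made, since $dA_p$ represents the intrinsic derivative of $f$, with values in ${\rm Hom}(\ker f_p,{\rm coker}f_p)$. Nothing is assumed about tangency points.

Our first theorem concerns the conical points of $Z$. What matters is that its constant is larger than one.

\begin{theorem}
{\bf (weighted Hardy inequality)}
Let $p$ be a point of corank two at which $dA_p$ is onto and $Q_p$ takes both signs. Then there exist a neighbourhood $O$ of $p$, constants $\theta,C>0$ and a smooth function $\rho$ on $O\setminus Z$ such that $C^{-1}|A|\leq\rho\leq C|A|$, $|\nabla\rho|\leq1$ and
\[
\int|\nabla v|^2d\mu\geq(1+\theta)\int\frac{v^2}{\rho^2}\,d\mu\,,\qquad v\in C_c^\infty(O\setminus Z).
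\]
\label{thm:hardy}
\end{theorem}

The next two theorems form our main result.

\begin{theorem}
{\bf (essential self-adjointness)}
Let $n\geq2$ and let the structure be complete and satisfy {\rm(G1)} and {\rm(G2)}. Then $\Delta$, with domain $C_c^\infty(\Omega)$, is essentially self-adjoint in $L^2(\Omega,\mu)$. More generally, $(1-\Delta)C_c^\infty(\Omega)$ is dense in $L^q(\Omega,\mu)$ for $1<q\leq2$. The same holds on each connected component of $\Omega$.
\label{thm:main}
\end{theorem}

\begin{theorem}
{\bf (genericity)}
For any $M$ and $E$, the smooth bundle maps $E\to TM$ that satisfy {\rm(G1)} and {\rm(G2)} form a residual, hence dense, set in the Whitney $C^\infty$ topology.
\label{thm:gen}
\end{theorem}

In \cite{FPR} the conjecture is stated more broadly, for Popp's sub-Laplacian on the equiregular region of any sub-Riemannian manifold. In that form it fails even generically. Consider a bracket generating distribution of rank three on a four-dimensional manifold. Write it locally as $\ker\alpha$, let $X_1,X_2,X_3$ be an orthonormal frame, and set
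\[
a=\bigl(\alpha([X_2,X_3]),\ \alpha([X_3,X_1]),\ \alpha([X_1,X_2])\bigr).
\]
The equiregular region is $\{a\neq0\}$. By the formula of \cite{BR}, Popp's measure is $|a|^{-1}$ times a smooth positive measure.

\begin{theorem}
{\bf (failure for Popp's sub-Laplacian)}
Suppose that at some point $a=0$ and the matrix $(X_ja_i)$ is invertible. Then Popp's sub-Laplacian is not essentially self-adjoint on $C_c^\infty(\{a\neq0\})$. On the four-torus this happens for a non-empty open set of structures.
\label{thm:popp}
\end{theorem}

Near the point in question the singular set is a curve, so Theorem \ref{thm:popp} says nothing about structures that are singular on a hypersurface.

\section{The weighted Hardy inequality}

Let $T=\sum_jT_jX_j$ be a smooth vector field on an open subset of $\Omega$, and let $v$ be a test function there. Since $\int v^2\diver_\mu T\,d\mu=-2\int v\,T\cdot\nabla v\,d\mu$, we have, as in \cite[Section 2]{BT},
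\begin{equation}
\int|\nabla v|^2d\mu\geq\int(\diver_\mu T-|T|^2)v^2d\mu\,.
\label{vf}
\end{equation}
By (\ref{mu}), $\diver_\mu T=\diver_\omega T-(T\xi)/\xi$. We shall apply (\ref{vf}) twice. The first application gives a poor constant, but a weight large enough to absorb the errors in the second.

\medskip
\noindent{\em Proof of Theorem \ref{thm:hardy}.}
The sets $\{\xi>0\}$ and $\{\xi<0\}$ can be treated separately. Changing the sign of $\xi$ if necessary, we work on $\{\xi>0\}$. Then $\xi=Q(A)$, where $Q=\pm\det$ is a quadratic form of signature $(2,2)$ on $\R^4$.

Let $B_j=(X_jA)(p)$ and let $m$ be the dimension of the span of the $B_j$. We diagonalize the form $c\mapsto Q(\sum c_jB_j)$ on the orthogonal complement of the kernel of $c\mapsto\sum c_jB_j$. After a constant orthogonal change of the frame, we may therefore assume that $B_j=0$ for $j>m$, that $B_1,\ldots,B_m$ are independent and pairwise $Q$-orthogonal, and that the numbers $a_j=Q(B_j)$, $j\leq m$, are non-increasing. By hypothesis $a_1>0>a_m$.

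Complete $B_1,\ldots,B_m$ to a basis of $\R^4$ by vectors that are $Q$-orthogonal to every $B_j$ with $a_j\neq0$. Let $(x,z)\in\R^m\times\R^{4-m}$ be the coordinates of $A$ in this basis, and write $|A|^2=|x|^2+|z|^2$. Then
\begin{equation}
Q=\sum_{j=1}^ma_jx_j^2+Q',\qquad |Q'|\leq C_1|z||A|,
\label{nf}
\end{equation}
and $Q'$ does not involve any $x_j$ with $a_j\neq0$.

We first take $Y=X_m$ and $T=-(Y\xi/\xi)Y$. Then
\[
\diver_\mu T-|T|^2=-\frac{Y^2\xi}{\xi}+\Bigl(\frac{Y\xi}{\xi}\Bigr)^2-\frac{Y\xi}{\xi}\,\diver_\omega Y\geq-\frac{Y^2\xi}{\xi}-\frac14(\diver_\omega Y)^2 .
\]
At $p$ we have $\xi=0$ and $Y^2\xi=2a_m<0$. Hence, for $v$ supported near $p$,
\begin{equation}
\int|\nabla v|^2d\mu\geq|a_m|\int\frac{v^2}{\xi}\,d\mu\,.
\label{rough}
\end{equation}

Next let $T=\sum_{j\leq m}T_j(A)X_j$, and let $\rho=\rho(A)>0$. Suppose that $T_j$ and $\rho$ are smooth on the cone $\{Q\geq0\}\setminus\{0\}$ and homogeneous of degrees $-1$ and $1$ respectively. We have $X_jA=B_j+o(1)$ as the point tends to $p$, and $|A|^{-2}\leq C/\xi$. It follows that
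\begin{equation}
\diver_\mu T-|T|^2=W+\frac{o(1)}{\xi}\,,\qquad|\nabla\rho|^2=|\partial_x\rho|^2+o(1),
\label{frozen}
\end{equation}
where
\[
W=\sum_{j=1}^m\Bigl(\partial_{x_j}T_j-T_j\frac{\partial_{x_j}Q}{Q}-T_j^2\Bigr).
\]
We claim that there is $\kappa>1$ such that, for every $\epsilon>0$, we can choose $T_j$ and $\rho$ with
\begin{equation}
|\partial_x\rho|\leq1,\qquad W\geq\frac{\kappa}{\rho^2}-\frac{\epsilon}{Q}\quad\mbox{on }\{Q>0\}.
\label{claim}
\end{equation}
Because of the signature of $Q$, either one or two of the $a_j$ are positive.

Suppose that only $a_1$ is positive. For $L\geq1$ take $\rho^2=|x|^2+L^2|z|^2$, $T_1=-3x_1/(2\rho^2)$, and the other $T_j$ equal to zero. By (\ref{nf}), $a_1x_1^2\geq Q-C_1\rho^2/L$. Therefore
\[
W=\frac1{\rho^2}\Bigl(-\frac32+\frac{3x_1^2}{4\rho^2}+\frac{3a_1x_1^2}{Q}\Bigr)\geq\frac{3}{2\rho^2}-\frac{3C_1}{LQ}\,,
\]
which gives (\ref{claim}) for large $L$.

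Suppose that $a_1,a_2>0$. Then $m\geq3$, and $Q$ is negative definite on $\{x_1=x_2=0\}$. Take $\rho^2=x_1^2+x_2^2$. On $\{Q\geq0\}$ we have $|A|\leq C_2\rho$ and $Q\leq a_1x_1^2+a_2x_2^2$. Put $T_1=-x_1/\rho^2$, $T_2=-x_2/\rho^2$, $T_m=\beta x_m/\rho^2$ with $\beta>0$, and any other $T_j$ equal to zero. Then
\[
W=\frac1{\rho^2}\Bigl(\frac{2(a_1x_1^2+a_2x_2^2)}{Q}-1+\beta+\frac{2\beta|a_m|x_m^2}{Q}-\frac{\beta^2x_m^2}{\rho^2}\Bigr)\geq\frac{1+\beta-C_2^2\beta^2}{\rho^2}\,,
\]
which gives (\ref{claim}) for small $\beta$.

By (\ref{vf}) and (\ref{rough})--(\ref{claim}), on a small enough neighbourhood of $p$ we have $|\nabla\rho|\leq1+\epsilon$ and
\[
\Bigl(1+\frac{2\epsilon}{|a_m|}\Bigr)\int|\nabla v|^2d\mu\geq\kappa\int\frac{v^2}{\rho^2}\,d\mu\,.
\]
It remains to take $\epsilon$ small and to replace $\rho$ by $\rho/(1+\epsilon)$. $\hfill//$

\section{Essential self-adjointness}

Throughout this section we assume (G1) and (G2), and we fix a function $u$ such that
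\begin{equation}
u\in C^\infty(\Omega)\cap L^2(\Omega,\mu),\qquad u\geq0,\qquad\Delta u\geq u.
\label{sub}
\end{equation}
We shall see that completeness forces $u=0$. Constants may depend on $u$, and integrals with respect to $\mu$ are taken over subsets of $\Omega$. We also fix a smooth non-decreasing function $\chi$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

\begin{lemma}
Let $\K$ be a compact subset of a chart in which (\ref{mu}) holds. Then
\[
\int_{\K}\Bigl(|\xi|\,|\nabla u|^2+\frac{|\nabla\xi|^2}{|\xi|}\,u^2\Bigr)d\mu<\infty .
\]
\label{lem:mult}
\end{lemma}
{\em Proof.} For $0\leq\phi\in C_c^\infty(\Omega)$ the integration by parts of \cite[Lemma 5]{BT} gives
\begin{equation}
\int\phi|\nabla u|^2d\mu=\frac12\int u^2\Delta\phi\,d\mu-\int\phi\,u\Delta u\,d\mu\leq\frac12\int u^2\Delta\phi\,d\mu\,.
\label{bt}
\end{equation}
Let $\varphi$ be a smooth function with compact support in the chart, equal to $1$ on $\K$. Put $t=|\xi|$ and $\phi=\varphi^2F(t)$, where
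\[
F(t)=\int_0^t\chi(s/\epsilon)\frac{s}{s+\delta}\,ds,\qquad\epsilon,\delta>0 .
\]
We have $\Delta=\Delta_\omega-t^{-1}\nabla t\cdot\nabla$, and the operator $\Delta_\omega=\sum_j(X_j^2+(\diver_\omega X_j)X_j)$ has smooth coefficients across $Z$. Since $0\leq F'\leq1$ and $0\leq F\leq t$, it follows that
\[
\Delta\phi\leq\varphi^2\Bigl(F''-\frac{F'}{t}\Bigr)|\nabla t|^2+C,
\]
with $C$ independent of $\epsilon$ and $\delta$. Moreover
\[
F''-\frac{F'}{t}=t\Bigl(\frac{F'}{t}\Bigr)'\leq\frac{C}{\delta}\,{\bf1}_{\{t\leq2\epsilon\}}-\chi(t/\epsilon)\frac{t}{(t+\delta)^2}\,.
\]
We substitute this in (\ref{bt}) and move the negative term to the left. As $\epsilon\to0$, the integral of $u^2$ over $\supp\varphi\cap\{t\leq2\epsilon\}$ tends to zero. Letting first $\epsilon\to0$ and then $\delta\to0$, we conclude by Fatou's lemma. $\hfill//$

\medskip
Let $H_0^1$ be the completion of $C_c^\infty(\Omega)$ in the norm $(\int(|\nabla v|^2+v^2)d\mu)^{1/2}$. By a {\em cut-off} we mean a bounded, non-negative, locally Lipschitz function on $\Omega$ with bounded gradient. Multiplication by a cut-off preserves $H_0^1$.

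We call $p\in M$ {\em tame} if $\varphi u\in H_0^1$ for some $\varphi\in C_c^\infty(M)$ with $\varphi(p)\neq0$. The tame points form an open set containing $\Omega$. Let $\zeta$ be a cut-off that vanishes outside a compact set of tame points. By a partition of unity, $\nabla u$ is square integrable on that set and $\zeta u\in H_0^1$. Let $\gamma(s)=s$ or $\gamma(s)=s/(1+s)$. Then $\zeta^2\gamma(u)$ is a limit in $H_0^1$ of non-negative Lipschitz functions which have compact support in $\Omega$ and vanish where $\zeta$ does. Hence (\ref{sub}) gives
\begin{equation}
\int\nabla u\cdot\nabla(\zeta^2\gamma(u))\,d\mu+\int\zeta^2u\,\gamma(u)\,d\mu\leq0 .
\label{test}
\end{equation}
For $\gamma(s)=s$ this implies
\begin{equation}
\int|\nabla(\zeta u)|^2d\mu\leq\int u^2|\nabla\zeta|^2d\mu\,.
\label{cacc}
\end{equation}

\begin{lemma}
Every point of corank one is tame.
\label{lem:one}
\end{lemma}
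{\em Proof.} By (G1) we may use $t=\pm\xi$ as a coordinate near the point $p$. We treat the two signs separately and work on $\{t>0\}$. After replacing one of the other coordinates by a primitive of the density of $\omega$, we have $d\mu=t^{-1}dx\,dt$, $x\in\R^{n-1}$.

Fix smooth functions $\varphi,\tilde\varphi\geq0$ with compact support in the chart, such that $\varphi(p)>0$ and $\tilde\varphi=1$ near $\supp\varphi$. We cut the fields $X_j$ off away from $\supp\tilde\varphi$, so that they are defined on $\R^n$ and have compact support. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\R^n_+,t^{-1}dx\,dt)$, and $D$, $\Delta_x$ for the Euclidean gradient and Laplacian in $x$.

Given $h\in(0,1)$, Lemma \ref{lem:mult} allows us to choose $\delta\in(0,h)$ such that
\begin{equation}
\int_{\supp\varphi\cap\{0<t\leq2\delta\}}\Bigl(t|\nabla u|^2+\frac{|\nabla t|^2}{t}u^2\Bigr)d\mu\leq h^2 .
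\label{delta}
\end{equation}
The constants below do not depend on $h$ or $\delta$. Put $\chi_\delta=\chi(t/\delta)$, $v=\chi_\delta\tilde\varphi u$ and
\[
U(\cdot,t)=\int_0^\infty e^{-s}\,e^{sh^2\Delta_x}v(\cdot,t-hs)\,ds .
\]
Then $U\geq0$, and $U=0$ for $t\leq\delta$. Taking Fourier transforms, we see that $U$ is a Schwartz function and that
\begin{equation}
U+hU_t-h^2\Delta_xU=v .
\label{U}
\end{equation}
For Schwartz functions $g$ vanishing for $t\leq\delta$ we have $2\langle g,g_t\rangle=\|t^{-1/2}g\|^2$. So if we expand $\|v\|^2$ using (\ref{U}), all the cross terms are non-negative, and one of them is $2h^2\|DU\|^2$. Together with the one-dimensional Hardy inequality $\|U/t\|\leq\|U_t\|$, this gives
\begin{equation}
\|U\|+h\|U_t\|+h\|DU\|+h\|U/t\|\leq C\|v\|\leq C .
\label{basic}
\end{equation}
We set $V=\varphi^2U$ and estimate $\int\nabla v\cdot\nabla V\,d\mu$ from both sides.

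{\em Lower bound.} Let $X=\sum_kc_k\partial_k$ be one of the fields $X_j$, where $\partial_k$ runs over all $n$ coordinate derivatives, and let $F=XU$. Applying $X$ to (\ref{U}) we obtain
\[
Xv=F+hF_t-h^2\Delta_xF+h\,\diver_xG+G_0,
\]
where
\[
G=2h\sum_k\partial_kU\,Dc_k,\qquad G_0=-\sum_k(h\,\partial_tc_k+h^2\Delta_xc_k)\,\partial_kU .
\]
Also $XV=\varphi^2F+\varphi N$ with $N=2(X\varphi)U$. By (\ref{basic}),
\begin{equation}
h\|F\|+\|G\|+\|G_0\|+\|N\|+h\|N_t\|+h\|DN\|+h\|N/t\|\leq C .
\label{bounds}
\end{equation}
Integration by parts gives
\begin{align*}
\langle F+hF_t-h^2\Delta_xF,\varphi^2F\rangle
&=\|\varphi F\|^2+\frac h2\|t^{-1/2}\varphi F\|^2+h^2\|\varphi DF\|^2\\
&\quad-h\langle\varphi F,\varphi_tF\rangle+2h^2\langle\varphi DF,FD\varphi\rangle,\\
\langle F+hF_t-h^2\Delta_xF,\varphi N\rangle
&=\langle\varphi F,N-hN_t+hN/t\rangle-h\langle F,\varphi_tN\rangle\\
&\quad+h^2\langle\varphi DF,DN\rangle-h^2\langle F,\diver_x(ND\varphi)\rangle,\\
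\langle h\,\diver_xG+G_0,XV\rangle
&=-\langle G,hD(XV)\rangle+\langle G_0,XV\rangle .
\end{align*}
By (\ref{bounds}), every term on the right, apart from the three squares in the first line, is at most $C(1+\|\varphi F\|+h\|\varphi DF\|)$ in absolute value. We add the three identities, use Young's inequality and sum over $j$, to get
\begin{equation}
\int\nabla v\cdot\nabla V\,d\mu\geq\frac12\|\varphi\nabla U\|^2+\frac h2\|t^{-1/2}\varphi\nabla U\|^2-C .
\label{lower}
\end{equation}

{\em Upper bound.} Near $\supp V$ we have $v=\chi_\delta u$, so that
\[
\int\nabla v\cdot\nabla V\,d\mu=\int\nabla u\cdot\nabla(\chi_\delta V)\,d\mu+\int\nabla\chi_\delta\cdot(u\nabla V-V\nabla u)\,d\mu\,.
\]
The first integral on the right is non-positive, because $0\leq\chi_\delta V\in C_c^\infty(\Omega)$. The gradient of $\chi_\delta$ is supported in $\{\delta\leq t\leq2\delta\}$ and is bounded by $C|\nabla t|/t$. By (\ref{delta}) the second integral is therefore at most
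\[
Ch\bigl(\|t^{-1/2}\nabla V\|+\|t^{-3/2}V\nabla t\|\bigr).
\]
We now integrate $V^2$ against $\diver_\mu(t^{-2}\nabla t)=-3t^{-3}|\nabla t|^2+t^{-2}\Delta_\omega t$. This yields the weighted Hardy inequality
\[
2\|t^{-3/2}V\nabla t\|^2\leq\|t^{-1/2}\nabla V\|^2+C\|V/t\|^2 .
\]
Since $\|t^{-1/2}\nabla V\|\leq C\|t^{-1/2}\varphi\nabla U\|+C\|U/t\|$, it follows from (\ref{basic}) that
\begin{equation}
\int\nabla v\cdot\nabla V\,d\mu\leq Ch\|t^{-1/2}\varphi\nabla U\|+C .
\label{upper}
\end{equation}

Comparing (\ref{lower}) and (\ref{upper}) we find $\|\varphi\nabla U\|\leq C$. So the functions $\varphi U\in C_c^\infty(\Omega)$ stay bounded in $H_0^1$ as $h\to0$. By (\ref{U}) and the bound on $\|U\|$, they converge in the sense of distributions to the restriction of $\varphi u$ to $\{t>0\}$. That restriction therefore belongs to $H_0^1$. $\hfill//$

\begin{lemma}
Every point $p$ of corank two at which $Q_p$ takes both signs is tame.
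\label{lem:two}
\end{lemma}
{\em Proof.} Let $O$, $\rho$ and $\theta$ be as in Theorem \ref{thm:hardy}, and let $0\leq\varphi\in C_c^\infty(O)$ with $\varphi(p)>0$. The points of $O$ where $A\neq0$ have corank at most one, so they are tame. Hence (\ref{cacc}) applies to the cut-off $\varphi\min\{1,(\rho-\delta)_+/R\}$ for all $\delta,R>0$. Letting $\delta\to0$, we see that $\zeta=\varphi\min\{1,\rho/R\}$ satisfies $\zeta u\in H_0^1$ and (\ref{cacc}). Now
\[
|\nabla\zeta|^2\leq\Bigl(1+\frac\theta2\Bigr)\frac{\varphi^2}{R^2}\,{\bf1}_{\{\rho<R\}}+C\leq\Bigl(1+\frac\theta2\Bigr)\frac{\zeta^2}{\rho^2}+C,
\]
with $C$ independent of $R$. Theorem \ref{thm:hardy} extends to $\zeta u$ by approximation, and gives
\[
\int|\nabla(\zeta u)|^2d\mu\leq\frac{1+\theta/2}{1+\theta}\int|\nabla(\zeta u)|^2d\mu+C .
\]
Thus $\zeta u$ stays bounded in $H_0^1$ as $R\to0$. Its limit in $L^2$ is $\varphi u$. $\hfill//$

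\medskip
Let $K$ be the set of the points of $Z$ not covered by Lemmas \ref{lem:one} and \ref{lem:two}. By (G1), corank $r$ can occur only if $n\geq r^2$. Hence $K$ is closed, and there are three possibilities. If $n=4$, it is the discrete set of points of corank two where $Q_p$ is definite. If $n\geq9$, it is the set of points of corank at least three. In the other dimensions it is empty.

Every neighbourhood of a point of $K$ has infinite volume. The next lemma shows that $K$ is nevertheless small when the volume is weighted by the square of
\[
w=\frac{u}{1+u}\leq\min\{u,1\}.
\]

\begin{lemma}
There is a continuous function $\tau\geq0$ on $M$, locally Lipschitz on $\Omega$ and vanishing exactly on $K$, with the following property. For each compact $\K\subset M$, the gradient of $\tau$ is bounded on $\K\cap\Omega$, and for all small $R$
\begin{equation}
\int_{\K\cap\{\tau\leq R\}}w^2d\mu\leq CR^4\log\frac1R\,.
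\label{vol}
\end{equation}
\label{lem:vol}
\end{lemma}
{\em Proof.} If $K$ is empty we take $\tau=1$. Otherwise, by compactness, it is enough to prove (\ref{vol}) with $\K$ replaced by a small neighbourhood $O$ of a point $p\in K$. Let $r\geq2$ be the corank of $p$. By (G1) there are coordinates $(A,y)$ centred at $p$.

We use the singular value decomposition
\[
A=P\,{\rm diag}(\sigma)\,S^T,\qquad P,S\in{\rm O}(r),\quad\sigma_1\leq\cdots\leq\sigma_r,
\]
and take $O=\{\sigma_r<s_0,\ |y|<s_0\}$ with $s_0<1$ small. With respect to $d\sigma$ and the Haar measures $dP$, $dS$, the Lebesgue measure in $A$ has density $c\prod_{i<j}(\sigma_j^2-\sigma_i^2)$; see \cite{ER}. Since $|\xi|=\sigma_1\cdots\sigma_r$, we get
\begin{equation}
d\mu\leq C\prod_{j=1}^r\sigma_j^{2j-3}\,d\sigma\,dP\,dS\,dy\,.
\label{jac}
\end{equation}

{\em Step 1.} We prove that there is $\epsilon>0$ such that
\begin{equation}
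\int_{O\cap\{|\xi|<\delta\}}w^2d\mu\leq C\delta^\epsilon,\qquad0<\delta<1 .
\label{decay}
\end{equation}
The space $dA_p(\D_p)$ has dimension at least $r^2-r>0$. So for one of the fields, say $X$, the matrix $B=XA$ does not vanish at $p$. With $b_i=(P^TBS)_{ii}$, Jacobi's formula reads
\[
\frac{X\xi}{\xi}={\rm tr}(A^{-1}B)=\sum_{i=1}^r\frac{b_i}{\sigma_i}\,.
\]
Let $\nu=1/(4r)$, and let $O'$ be the part of $O\setminus Z$ where $\sigma_2\geq\sigma_1^\nu$ and $|b_1|\geq\sigma_1^\nu$. If $s_0$ is small, then on $O'$
\[
\frac{|X\xi|}{|\xi|}\geq\sigma_1^{\nu-1}-C\sigma_1^{-\nu}\geq\frac12\sigma_1^{\nu-1},\qquad|\xi|\geq\sigma_1^{1+(r-1)\nu}.
\]
Hence $|\nabla\xi|^2/|\xi|\geq\frac14\sigma_1^{-1/2}$ there, and Lemma \ref{lem:mult} gives
\begin{equation}
\int_{O'}w^2\sigma_1^{-1/2}d\mu<\infty .
\label{good}
\end{equation}

To deal with the rest of $O$, we regard $b_1$ as a function of $(P,S)$ that depends smoothly on the parameters $(\sigma,y)$. When the parameters vanish, $b_1=(P^TB(p)S)_{11}$. Differentiating this along plane rotations, at most once in $P$ and once in $S$, we obtain every entry of the non-zero matrix $P^TB(p)S$. So the $2$-jet of $b_1$ vanishes nowhere. We can therefore cover ${\rm O}(r)\times{\rm O}(r)$ by finitely many coordinate cubes, in each of which $|\partial_1^lb_1|\geq c>0$ for some $l\in\{0,1,2\}$. These bounds persist, with a smaller $c$, for all small values of the parameters.

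If $|g^{(l)}|\geq c$ on a bounded interval, with $l\leq2$, then the set $\{|g|<s\}$ has length at most $Cs^{1/2}$ for $0<s<1$; this is the elementary sublevel estimate of van der Corput. By Fubini's theorem, the set of $(P,S)$ where $|b_1|<s$ has measure at most $Cs^{1/2}$. It now follows from (\ref{jac}) that
\[
\int_{O\setminus O'}\sigma_1^{-\nu/4}d\mu\leq C\int_0^1\sigma_1^{-1-\nu/4}\bigl(\sigma_1^\nu+\sigma_1^{\nu/2}\bigr)d\sigma_1<\infty .
\]
Together with (\ref{good}) this shows that $w^2\sigma_1^{-\nu/4}$ is integrable over $O$. Since $\sigma_1\leq|\xi|^{1/r}$, we obtain (\ref{decay}) with $\epsilon=\nu/(4r)$.

{\em Step 2.} We define $\tau$ and prove that, for small $R$ and $\delta$,
\begin{equation}
\mu\bigl(O\cap\{\tau\leq R,\ |\xi|\geq\delta\}\bigr)\leq CR^4\log\frac1\delta\,.
\label{count}
\end{equation}

Let $n\geq9$. Fix an auxiliary smooth Riemannian metric on $M$, and let $\tau$ be the third smallest singular value of $f$. It is locally Lipschitz on $M$ and vanishes exactly on $K$. Near $p$, the matrix $\Phi$ is obtained from ${\rm diag}(I,A)$ by left and right multiplication by smooth invertible matrices. So $\tau$ is comparable to $\sigma_3$ on $O$. As $|\xi|\geq\delta$ implies $\sigma_1\geq\delta$, (\ref{jac}) bounds the left side of (\ref{count}) by
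\[
C\int_\delta^1\frac{d\sigma_1}{\sigma_1}\iint_{0<\sigma_2\leq\sigma_3\leq CR}\sigma_2\sigma_3^3\,d\sigma_2\,d\sigma_3\leq CR^6\log\frac1\delta\,.
\]

Let $n=4$. The determinant is definite on the plane $dA_p(\D_p)$, and has the opposite sign on the plane orthogonal to it for this form. So there are coordinates $(x,z)\in\R^2\times\R^2$, linear in $A$, in which $\xi=\pm(|x|^2-|z|^2)$ and $X_jz=0$ at $p$ for all $j$. Near each $p\in K$ we put $\tau=(|x|^4+|z|^2)^{1/4}$, and we extend $\tau$ to a smooth positive function on $M\setminus K$. Since $|X_jz|\leq C\tau$,
\[
|X_j\tau|\leq C\tau^{-3}(|x|^3+|z|\tau)\leq C .
\]
Using $s=|x|^2$ as a variable, we bound the left side of (\ref{count}) by
\[
C\int_{|z|\leq R^2}\int_{\delta\leq|s-|z|^2|\leq1}\frac{ds\,dz}{|s-|z|^2|}\leq CR^4\log\frac1\delta\,.
\]

Finally, (\ref{vol}) follows from (\ref{decay}) and (\ref{count}) with $\delta=R^{4/\epsilon}$. $\hfill//$

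\medskip
\noindent{\em Proof of Theorem \ref{thm:main}.}
We first show that a function $u$ satisfying (\ref{sub}) vanishes. Let $\eta$ be a cut-off with $\eta\leq1$ that vanishes outside a compact set $\K\subset M$. For small $R$ put $\chi_R=\chi(\tau/R)$ and $\zeta=\eta\chi_R$. All points outside $K$ are tame, so we may use (\ref{test}) with $\gamma(u)=w$:
\[
\int\zeta^2\Bigl(\frac{|\nabla u|^2}{(1+u)^2}+uw\Bigr)d\mu\leq2\int\zeta w|\nabla u|\bigl(|\nabla\eta|+\eta|\nabla\chi_R|\bigr)d\mu\,.
\]
Since $2\zeta w|\nabla u||\nabla\eta|\leq\zeta^2(1+u)^{-2}|\nabla u|^2+u^2|\nabla\eta|^2$, this gives
\begin{equation}
\int\zeta^2uw\,d\mu\leq\int u^2|\nabla\eta|^2d\mu+\frac CR\int_{\{R\leq\tau\leq2R\}}\eta\,w|\nabla u|\,d\mu\,.
\label{flux}
\end{equation}
Let $m(R)$ be the integral of $u^2$ over $\{R/2\leq\tau\leq4R\}$. We apply (\ref{cacc}) to the cut-off $\eta\,\chi(2\tau/R)(1-\chi(\tau/2R))$, which equals $\eta$ on $\{R\leq\tau\leq2R\}$, and find
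\[
\int_{\{R\leq\tau\leq2R\}}\eta^2|\nabla u|^2d\mu\leq CR^{-2}m(R).
\]
By this and Lemma \ref{lem:vol}, the last term of (\ref{flux}) is at most $C(m(R)\log(1/R))^{1/2}$. The series $\sum_jm(2^{-j})$ converges, so $\liminf_{j\to\infty}j\,m(2^{-j})=0$. Letting $R\to0$ along a suitable sequence we obtain
\[
\int\eta^2uw\,d\mu\leq\int u^2|\nabla\eta|^2d\mu\,.
\]
Let $d$ be the Carnot--Carath\'eodory distance from a fixed point, and take $\eta=\min\{1,(2-d/L)_+\}$. By completeness closed balls are compact, so $\eta$ has compact support in $M$. On $\Omega$ the function $d$ is $1$-Lipschitz for the Riemannian metric, so $|\nabla\eta|\leq1/L$. Letting $L\to\infty$ we conclude that $u=0$.

Now let $1<q\leq2$, and suppose that $\psi\in L^{q'}(\Omega,\mu)$ annihilates $(1-\Delta)C_c^\infty(\Omega)$. By elliptic regularity $\psi$ is smooth and $\Delta\psi=\psi$. Let $\Gamma$ be a smooth convex function with bounded derivative, which is zero on $(-\infty,0]$ and positive on $(0,\infty)$. It vanishes to infinite order at $0$, and $q'\geq2$, so $\Gamma(s)\leq C|s|^{q'/2}$. Thus $u=\Gamma(\psi)$ is in $L^2(\Omega,\mu)$, and
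\[
\Delta u=\Gamma'(\psi)\psi+\Gamma''(\psi)|\nabla\psi|^2\geq\Gamma(\psi)=u .
\]
Hence $u=0$, that is $\psi\leq0$. The same applies to $-\psi$, so $\psi=0$, and the density is proved. For $q=2$ it is equivalent to the essential self-adjointness of the non-negative operator $-\Delta$, by \cite[Theorem X.26]{RS}. Finally, a solution $\psi$ on one component of $\Omega$ extends by zero to a solution on $\Omega$. $\hfill//$

\medskip
\noindent{\bf Remark.} Assumption (G1) cannot simply be dropped. On $S^3\times S^1$ consider the metric $g_{S^3}+(\sin s)^{-4}dy^2$, where $s$ is the distance from a pole of $S^3$. It is almost-Riemannian and has corank at most one. Its volume is the product of $ds$ and a finite measure in the other variables, so $\cosh s$ is a square integrable solution of $\Delta\psi=\psi$.

\section{Genericity and the sub-Riemannian case}

{\em Proof of Theorem \ref{thm:gen}.}
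We use Thom's transversality theorem \cite[Chapter II]{GG} in the following form. Given countably many submanifolds of the $1$-jet bundle of a vector bundle, the sections whose $1$-jet is transverse to all of them form a residual, hence dense, set. In particular, such sections avoid the submanifolds of codimension greater than $n$.

The elements of corank $r$ in ${\rm Hom}(E,TM)$ form a submanifold of codimension $r^2$, given locally by $A=0$. Assumption (G1) is transversality to these submanifolds. If $n\leq3$ it excludes corank two, and there is nothing more to prove.

Let $n\geq4$. As the $1$-jet varies over a fixed element of corank two, the restriction $\Lambda$ of $dA_p$ to $\D_p$ ranges over all linear maps $\R^{n-2}\to\R^4$. If $\Lambda$ has rank at least three, its image meets every plane of $\R^4$ non-trivially. There are planes on which the determinant is positive definite and planes on which it is negative definite, so $Q_p$ takes both signs.

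For $n\geq5$ the maps $\Lambda$ of rank at most two have codimension $2(n-4)$. The jets violating (G2) thus have codimension at least $4+2(n-4)>n$. For $n=4$, (G2) holds whenever $Q_p$ is non-degenerate. Degeneracy is a non-trivial polynomial condition on $\Lambda$, so the jets violating (G2) have codimension at least five. In local trivializations these exceptional sets are semialgebraic, so they are countable unions of submanifolds, and the theorem follows. $\hfill//$

\medskip
\noindent{\em Proof of Theorem \ref{thm:popp}.}
Here $\mu$ is Popp's measure, $\nabla$ is the horizontal gradient, $\Delta=\diver_\mu\nabla$ and $\Omega=\{a\neq0\}$. The space $H_0^1$ is defined as before. Near the given point $p$ we have $d\mu=|a|^{-1}d\omega$, and $J=(X_ja_i)$ is invertible. Put $x=J^{-1}a$ and $\rho=|x|$. Then $X_jx_i=\delta_{ij}+O(\rho)$, so $x$ is part of a system of coordinates, and $\sum_jx_jX_ja=a$. Consequently
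\[
\Delta_\omega\log\rho=\rho^{-2}+O(\rho^{-1}),\qquad\nabla\log|a|\cdot\nabla\log\rho=\rho^{-2}+O(\rho^{-1}),
\]
and therefore $\Delta\log\rho=O(\rho^{-1})$.

Let $\varphi,\tilde\varphi$ be smooth functions supported near $p$, with $\varphi=1$ near $p$ and $\tilde\varphi=1$ on $\supp\varphi$. Put $\psi_0=\varphi\log\rho$. The density of $\mu$ is comparable to $\rho^{-1}$ and $x\in\R^3$. Hence $\psi_0$ is square integrable, and so is $\rho^{-1/2}$ near $p$, but $\nabla\psi_0$ is not. Since $\Delta\varphi=O(\rho^{-1})$, the function $g=(1-\Delta)\psi_0$ is $O(\rho^{-3/2})$.

The field $T=\tilde\varphi^2\rho^{1/2}\nabla\log\rho$ satisfies
\[
|T|=O(\rho^{-1/2}),\qquad\diver_\mu T=\tfrac12\tilde\varphi^2\rho^{-3/2}+O(\rho^{-1/2}).
\]
Integrating $|v|\,\diver_\mu T$ by parts we obtain, for $v\in C_c^\infty(\Omega)$,
\[
\int|gv|\,d\mu\leq C\int_{\supp\tilde\varphi}\rho^{-1/2}(|\nabla v|+|v|)\,d\mu\leq C\|v\|_{H_0^1}.
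\]
By the Riesz theorem there is $\psi_1\in H_0^1$ with $(1-\Delta)\psi_1=g$. Then $\psi_0-\psi_1$ is a non-zero square integrable solution of $\Delta\psi=\psi$ on $\Omega$, so $\Delta$ is not essentially self-adjoint.

On the four-torus take $X_j=\partial_j+q_j\partial_4$, $j=1,2,3$, with
\[
q=(\sin x_2\sin x_3,\ -\sin x_1\sin x_3,\ 0).
\]
Then $a={\rm curl}\,q$. The iterated brackets produce all the derivatives of this non-zero analytic function, so the frame is bracket generating. At the origin $a=0$ and $J={\rm diag}(1,1,-2)$. By the implicit function theorem such a zero of $a$ persists under small perturbations of the structure. So does the bracket generating condition, by compactness. $\hfill//$

\medskip
\noindent{\bf Remark.} The theorems of \cite{BL,PRS} also give discreteness of the spectrum on compact manifolds. We have not proved this for the structures of Theorem \ref{thm:main}. Nor do we know whether (G2) can be removed from that theorem.

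\end{document}
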